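# Three colours suffice: a short proof of the vertex cover and modular width bounds for potential maximal cliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Liedloff, Montealegre and Todinca bounded the numbers of minimal separators and potential maximal cliques of a graph in terms of its vertex cover number and its modular width, and gave matching listing algorithms. We give a short proof of their whole theorem. The vertex cover part follows from the fact that an intersecting family of sets is 3-colourable. The modular width part follows from one argument that treats both kinds of object together.

## 1. Introduction

Let $G=(V,E)$ be a graph with $n\ge1$ vertices, vertex cover number $\mathrm{vc}$ and modular width $\mathrm{mw}$. A *minimal separator* is an inclusion-minimal $a,b$-separator for some vertices $a,b$. A *potential maximal clique* (PMC) is a maximal clique of some minimal triangulation of $G$. The notation $O^*$ hides factors polynomial in $n$.

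**Theorem.**

1. $G$ has at most $3^{\mathrm{vc}}$ minimal separators and at most $4^{\mathrm{vc}}+n$ PMCs. They can be listed in time $O^*(3^{\mathrm{vc}})$ and $O^*(4^{\mathrm{vc}})$, respectively.
2. $G$ has $O(n\cdot1.6181^{\mathrm{mw}})$ minimal separators and $O(n\cdot1.7347^{\mathrm{mw}})$ PMCs. They can be listed in time $O^*(1.6181^{\mathrm{mw}})$ and $O^*(1.7347^{\mathrm{mw}})$, respectively.

This is the main theorem of Fomin, Liedloff, Montealegre and Todinca [1], with their count $O^*(4^{\mathrm{vc}})$ replaced by Korhonen's sharper $4^{\mathrm{vc}}+n$ [4].

The applications in [1] follow by passing the list of PMCs to known dynamic programs, such as [12, 13], which take polynomial time per PMC. In particular, Treewidth, Minimum Fill-in, Longest Induced Path and Feedback Vertex Set can be solved in time $O^*(\min\{4^{\mathrm{vc}},1.7347^{\mathrm{mw}}\})$.

### Previous proofs

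Descriptions of [1] refer to its arXiv version.

**Vertex cover.** The proof in [1] rests on the theory of *active separators* of Bouchitté and Todinca [3]. It first encodes the PMCs that have an active separator. It then reaches the others by induction over a chain of $n$ induced subgraphs, using the main structure theorem of [3].

The simplest earlier proof of the count that we know is Korhonen's [4], which also shows that the base 4 is optimal. It adds $2^{\mathrm{vc}}-1$ vertices to $G$, invokes the result from [3] that adding vertices cannot decrease the number of PMCs, and analyses the enlarged graph in five lemmas. It gives no listing algorithm. For listing, it can be combined with the 2026 output-linear algorithm of Bergé, Limouzy and Schivre, as reported in [6].

**Modular width.** The proof in [1] uses three lemmas for minimal separators and two more for PMCs. These are followed by an induction over the modular decomposition, with a special argument for disjoint unions. The quotient graphs are handled by the following result.

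**Proposition FV** (Fomin and Villanger [7, 8]). An $n$-vertex graph has $O(1.6181^n)$ minimal separators and $O(1.7347^n)$ PMCs, and they can be listed within the same time bounds.

### What is new

The contribution is the proof, not the bounds.

- **Section 3** writes every PMC of $G$ directly in terms of a colouring of a vertex cover. This gives the count and the algorithm at once. It uses no active separators, auxiliary graph, induction or general listing algorithm, and nothing from [3].
- **Section 4** replaces the five lemmas and the induction of [1] by two lemmas, each covering minimal separators and PMCs together.
- **The appendix** proves Proposition FV from the same 3-colouring lemma, so that no bound is imported. A reader willing to quote that proposition, as [1] does, can skip it.

The only results about minimal separators and PMCs that we assume are their standard characterisations, stated next.

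## 2. Preliminaries

For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ that have a neighbour in $A$, and let $N[A]=A\cup N(A)$. A vertex *sees* $A$ if it lies in $N(A)$.

A component $C$ of $G-X$ is *full* if $N(C)=X$. The set $X$ is *cliquish* if any two distinct nonadjacent vertices of $X$ see a common component of $G-X$.

**Characterisations.**

- $X$ is a minimal separator if and only if $G-X$ has at least two full components (folklore).
- $X$ is a PMC if and only if $X$ is cliquish and $G-X$ has no full component [2, Theorem 3.15].

Both conditions can be tested in polynomial time. So, to list either kind of object, it suffices to generate a family of candidates containing all of them, test each candidate, and remove duplicates by sorting.

We also use a classical observation on intersecting families; see Erdős and Lovász [10].

**Lemma 1.** Let $\mathcal F$ be a nonempty finite family of nonempty, pairwise intersecting sets, with no element common to all of them. Then $\bigcup\mathcal F$ can be coloured with exactly three colours so that every member of $\mathcal F$ receives at least two colours.

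*Proof.* Take an inclusion-minimal member $F$. Since no element is common to all members, $|F|\ge2$ and $F$ is not the only member. Give colour 1 to one element of $F$, colour 2 to the rest of $F$, and colour 3 to everything else. Then $F$ receives two colours. Every other member meets $F$ and, by minimality, also has an element outside $F$. ∎

## 3. Vertex cover

Let $W$ be a vertex cover of size $k$. For $f:W\to\{0,1,2,3\}$, define

$$X_f=f^{-1}(0)\ \cup\ \{z\in V\setminus W:\ f\text{ takes at least two nonzero values on }N(z)\}.$$

**Lemma 2.** Suppose the components of $G-X$ are coloured from $\{1,2,3\}$ so that every vertex of $X\setminus W$ sees at least two colours. For $w\in W$, let $f(w)=0$ if $w\in X$, and otherwise let $f(w)$ be the colour of its component. Then $X=X_f$.

*Proof.* The two sets agree on $W$. A vertex $z\notin W$ has all its neighbours in $W$. If $z\in X$, then $z$ sees two colours, so $z\in X_f$. If $z\notin X$, then its neighbours outside $X$ all lie in its own component, so $z\notin X_f$. ∎

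**Lemma 3.** Every minimal separator equals $X_f$ for some $f:W\to\{0,1,2\}$. Every PMC has one of the following forms:

- **(a)** $N[z]$, where $z\in V$;
- **(b)** $X_f\cup\{v\}$, where $f:W\to\{0,1,2\}$, $v\in W$ and $f(v)=2$;
- **(c)** $X_f$, where $f:W\to\{0,1,2,3\}$ takes all three nonzero values.

*Proof.* For a minimal separator, give colour 1 to one full component and colour 2 to all other components, and apply Lemma 2.

Now let $\Omega$ be a PMC. If some $z\in\Omega$ sees no component of $G-\Omega$, then $N[z]\subseteq\Omega$, and equality holds because $\Omega$ is cliquish. This is (a). So assume that every vertex of $\Omega$ sees a component, and put $U=\Omega\setminus W$.

Suppose some component $C$ is seen by every vertex of $U$. This includes the case $U=\emptyset$. Since $C$ is not full, some $v\in\Omega$ does not see $C$, and necessarily $v\in W$. Put $X=\Omega\setminus\{v\}$. Then $C$ is also a component of $G-X$. Give it colour 1, and give all other components of $G-X$ colour 2. Every $z\in U$ sees colour 1. It also sees colour 2, because it is adjacent to $v$ or sees a component of $G-\Omega$ that $v$ sees. Lemma 2 applied to $X$ gives (b).

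Otherwise, for $z\in U$ let $F_z$ be the set of components that $z$ sees. These sets have no common element. They pairwise intersect, because $U$ is independent and $\Omega$ is cliquish. Colour the components by Lemma 1, giving colour 3 to any component in no $F_z$. Lemma 2 gives $\Omega=X_f$. Each of the three colours is seen from $U$ and therefore occurs on $W$. This is (c). ∎

**Proof of part 1 of the Theorem.** Take $k=\mathrm{vc}$. By Lemma 3 there are at most $3^k$ minimal separators. In form (c), the six permutations of the nonzero colours give the same set. Hence the number of PMCs is at most

$$n+k\,3^{k-1}+\frac{4^k}{6}\ \le\ n+4^k.$$

The inequality holds because $k\,3^{k-1}\le\frac12\big((3+1)^k-(3-1)^k\big)$ by the binomial theorem.

For listing, find a minimum vertex cover in time $O^*(2^k)$ by the usual branching on the two ends of an uncovered edge. Then generate and test the candidates of Lemma 3. ∎

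*Credit.* The two-colour encoding of minimal separators is that of [1]. Form (a) appears in [1, 4], and the choice of a vertex $v$ missed by a component appears in [4]. Korhonen also obtains three-part partitions, for his enlarged graph in [4] and for edge clique covers in [5]. Lemma 1 is what lets us work in $G$ itself, however many components $G-\Omega$ has.

## 4. Modular width

A *module* is a set $M\subseteq V$ such that every vertex of $N(M)$ is adjacent to every vertex of $M$. The modular width is the largest number of children of a prime node in the modular decomposition tree, or 0 if there is no such node. This tree can be computed in linear time [11].

Split each union node and each join node into binary nodes. The result is a tree with the following properties:

- its nodes are modules of $G$;
- its root is $V$ and its leaves are the singletons;
- each internal node is partitioned by its children, of which there are between 2 and $\max\{2,\mathrm{mw}\}$.

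In particular, the tree has fewer than $2n$ nodes. Between two children of a node $M$ there are either all possible edges or none. The *quotient* $Q_M$ is the graph on the children of $M$ that records which pairs are joined.

Minimal separators and PMCs $X$ share the following property:

$$X\text{ is cliquish, and }G-X\text{ does not have exactly one full component.}\tag{$*$}$$

**Lemma 4.** If $X$ satisfies $(*)$ and a module $M$ meets both $X$ and $V\setminus X$, then $X\setminus M=N(M)$.

*Proof.* Take $x\in M\cap X$ and $y\in M\setminus X$.

Suppose some $w\in N(M)$ lies outside $X$. The adjacent vertices $y,w$ lie in one component $C$ of $G-X$. Since $w$ is adjacent to all of $M$ and $y$ to all of $N(M)$, we have $N[x]\subseteq N[M]\subseteq N[C]$. Thus $C$ is the only component that $x$ sees, so no other component is full. Cliquishness gives $X\subseteq N[x]\cup N(C)\subseteq N[C]$, so $C$ is full. This contradicts $(*)$.

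Hence $N(M)\subseteq X$. Every component that $x$ sees therefore lies inside $M$, and cliquishness gives $X\subseteq N[M]$. ∎

**Lemma 5.** Let $X$ be a minimal separator (respectively, a PMC) of $G$. Then for some node $M$, either $X\in\{N(M),N[M]\}$, or $M$ is internal and $X=N(M)\cup\bigcup Y$ for a minimal separator (respectively, a PMC) $Y$ of $Q_M$.

*Proof.* The root satisfies $X\setminus M=N(M)$. Choose an inclusion-minimal node $M$ with this property. If $X\cap M$ is $\emptyset$ or $M$, we are done. Otherwise $M$ is internal. By Lemma 4 and minimality, each child of $M$ is contained in $X$ or disjoint from $X$. So $X=N(M)\cup\bigcup Y$ for a nonempty set $Y$ of children.

Write $Q=Q_M$. It suffices to show that $Y$ is cliquish in $Q$, and that $Q-Y$ and $G-X$ have equally many full components.

As $N(M)\subseteq X$, each component of $G-X$ lies inside or outside $M$. Those outside are seen by no vertex of $\bigcup Y$, and in particular are not full. Those inside arise from the components $D$ of $Q-Y$ as follows:

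- if $|D|\ge2$, then $\bigcup D$ is a single component of $G-X$;
- if $D=\{K\}$, then each component of $G[K]$ is a component of $G-X$.

In both cases, each resulting component has neighbourhood $N(M)\cup\bigcup N_Q(D)$. So it is full exactly when $D$ is full. Also, applying the cliquishness of $X$ to representatives of two nonadjacent members of $Y$ shows that $Y$ is cliquish.

Finally, $D=\{K\}$ cannot be full, since then $X\setminus K=X=N(K)$, contrary to the minimality of $M$. So the full components correspond one-to-one. ∎

**Proof of part 2 of the Theorem.** Apply Proposition FV to each of the fewer than $n$ quotients, each of which has at most $\max\{2,\mathrm{mw}\}$ vertices. Lemma 5 turns the resulting lists, together with the $O(n)$ sets $N(M)$ and $N[M]$, into candidate lists for $G$ of the required sizes. Test each candidate. ∎

## Appendix. A proof of Proposition FV

The approach is to grow connected sets by branching, as in Fomin and Villanger [8]; see also Gaspers and Mackenzie [9] for separators. The representation in Case 1 below is from [8]. The fraction $3/5$ and the special role of three components appear in [7]. Here we reach three parts by Lemma 1, and then multiply three probabilities.

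### Growing a set

Let $H$ be a graph with ordered vertices, let $R\subseteq V(H)$ be a set of *seeds*, and let $0<p<1$. The procedure $\mathrm{Grow}(H,R,p)$ starts with $Z=R$. While $N_H(Z)$ contains a vertex that has not been rejected, it takes the first such vertex. It adds this vertex to $Z$ with probability $p$ and rejects it otherwise. At the end it outputs the set of rejected vertices, which is $N_H(Z)$.

Suppose $R\subseteq A$ and $R$ meets every component of $H[A]$. The run that accepts a vertex exactly when it lies in $A$ ends with $Z=A$. This run has probability

$$p^{|A\setminus R|}(1-p)^{|N_H(A)|}.\tag{1}$$

The probabilities serve only as weights. The runs of a procedure with at most $n$ binary choices form a tree, and the probabilities of the nodes at each depth sum to at most 1. A depth-first search that abandons nodes of probability below $\varepsilon$ therefore visits $O(n/\varepsilon)$ nodes. It finds, deterministically, every run of probability at least $\varepsilon$. The comparisons needed below take polynomial time, since they compare integer exponents or cubes of rationals.

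### Minimal separators

Let $\varphi=(1+\sqrt5)/2$ and $p=\varphi^{-2}$, so that $1-p=\varphi^{-1}$. A minimal separator $S$ has two full components, and the smaller one, $C$, satisfies $2|C|+|S|\le n$. By (1), with one seed in $C$, some run outputs $S$ and has probability at least $\varphi^{-2|C|-|S|}\ge\varphi^{-n}$.

Trying all $n$ seeds lists the minimal separators in time $O^*(\varphi^n)$, which is $O(1.6181^n)$. This also bounds their number.

### Potential maximal cliques

Put $\delta=1/5.22$. We show that every PMC $\Omega$ is obtained from a run with $O(\log n)$ seeds and probability at least $\delta^{n/3}$.

Let $r=n-|\Omega|$. For $x\in\Omega$, let $D_x$ be the union of the components of $G-\Omega$ that $x$ sees.

**Case 1: $|D_x|\le3r/5$ for some $x\in\Omega$.** The set $D_x\cup\{x\}$ is connected, and by cliquishness its neighbourhood is $\Omega\setminus\{x\}$. By (1), some run of $\mathrm{Grow}(G,\{x\},2/5)$ outputs $\Omega\setminus\{x\}$ and has probability at least

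$$(2/5)^{3r/5}(3/5)^{|\Omega|}\ge\delta^{n/3}.$$

Here we used that $(2/5)^{9/5}$ and $(3/5)^3$ both exceed $0.192>\delta$. Adding the seed $x$ to the output gives $\Omega$.

**Case 2: $|D_x|>3r/5$ for all $x\in\Omega$.** Then $r>0$, $n\ge2$, and $|D_x\cap D_y|>r/5$ for all $x,y\in\Omega$. Draw $t=\lceil10\ln n\rceil$ vertices of $V\setminus\Omega$ uniformly and independently. The probability that some set $D_x\cap D_y$ is missed is at most $n^2(4/5)^t<1$. So there is a collection $\mathcal K$ of at most $t$ components such that any two vertices of $\Omega$, equal or not, see a common member of $\mathcal K$.

No component is full, so Lemma 1 applies to the sets $\{C\in\mathcal K: x\text{ sees }C\}$ for $x\in\Omega$. It gives disjoint sets $A_1,A_2,A_3$, each a union of at most $t$ components, such that every vertex of $\Omega$ sees at least two of them. Let $R_i$ consist of one vertex from each component in $A_i$. Indices are taken modulo 3.

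Set $p=13/36$ and $q=26/49$, and consider the following two-stage procedure.

1. Run $\mathrm{Grow}(G,R_i,p)$, ending with a set $Z$.
2. Run $\mathrm{Grow}(G-N[Z],\,R_{i+1}\setminus N[Z],\,q)$.

Output all vertices rejected in either stage. Each vertex is examined at most once.

The run that grows $A_i$ and then $A_{i+1}$ first rejects $N(A_i)$, and then rejects $N(A_{i+1})\setminus N(A_i)=\Omega\setminus N(A_i)$. So it outputs $\Omega$. By (1), its probability is at least

$$P_i=p^{|A_i|}\,(1-p)^{|N(A_i)|}\;q^{|A_{i+1}|}\,(1-q)^{|\Omega\setminus N(A_i)|}.$$

Each vertex contributes one of the following factors to the product $P_1P_2P_3$.

| Vertex | Factor |
|---|---|
| in $A_1\cup A_2\cup A_3$ | $pq=169/882$ |
| in $\Omega$, seeing exactly two of the $A_i$ | $(1-p)^2(1-q)=12167/63504$ |
| in $\Omega$, seeing all three | $(1-p)^3=12167/46656$ |
| any other | $1$ |

Every factor exceeds $\delta$, since $169\cdot5.22>882$ and $12167\cdot5.22>63504$. Hence $P_1P_2P_3\ge\delta^n$, and some $P_i$ is at least $\delta^{n/3}$.

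**Conclusion.** Search the procedure of Case 1 for every seed $x$, and the procedure of Case 2 for every pair of seed sets of size at most $t$, with threshold $\varepsilon=\delta^{n/3}$. Testing the resulting candidates lists all PMCs in time $n^{O(\log n)}\cdot5.22^{n/3}$. Since $5.22<1.7347^3=5.22003\ldots$, this is $O(1.7347^n)$, and it also bounds their number. ∎
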